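# Generalised space-time and the non-commuting coordinates of branes

Claude

*Autonomous unpublished manuscript*

The doubled coordinates of the SO(D,D) string do not commute, and West conjectured that the $E_{11}$ coordinates of the membrane obey field dependent commutation relations. We prove this and find the relations. We first show that the dual coordinates of a $p$ brane, $p\ge2$, need not exist: in $p+2$ dimensions the first order duality equation forces the extrinsic curvature to be degenerate. They do exist locally for generic analytic motions in $p+4$ or more dimensions. We then give Hamiltonian formulations of the two and five branes in eleven dimensions in generalised coordinates, compute their brackets, and represent those of the membrane exactly by operators. Unlike those of the string, the dual coordinates of the membrane fail to commute among themselves in every local Lorentz covariant gauge.

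## 1. Introduction

The non-linear realisation of $E_{11}\otimes_s l_1$ has one coordinate for each element of the $l_1$ representation [1]. In eleven dimensions these begin with $x^a$, a two form and a five form. At the lowest level of the IIA theory they reduce to the doubled coordinates $x^a,y_a$ of Duff and Tseytlin [2]. West [3] derived the SO(D,D) string from this non-linear realisation, put it in Hamiltonian form and quantised it. The commutator of $x^a$ with $y_a$ is a step function, and the wavefunction may be taken to depend on either set. That paper ends with the expectation that the coordinates of the membrane have field dependent commutators.

The non-commutativity of the string has since been studied further [4]. For branes, first order equations relating $x^a$ to a dual coordinate were given by Duff and Lu [5] and obtained from $E_{11}$ in [6,7]. They imply the usual equations of motion, but the converse requires one to solve for the dual coordinate. The actions of [8] avoid assuming that this can be done. A different integrability problem, which concerns the duality rotations, was found in [9].

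On the Hamiltonian side, the brackets of the brane charge densities are known [10] and have been put in duality covariant form [11,12]. The closest work to ours is that of Osten [11], who wrote these densities in terms of extended coordinates and discussed a Dirac bracket derivation of their algebra. To our knowledge, it has not been determined when the dual coordinates exist, and they have not been constructed on the brane phase space with their brackets.

In section 2 we find an obstruction to the duality equation and prove an existence theorem. We adapt the device by which Nash solved the linearised isometric embedding equation [13]. In section 3 we give the Hamiltonian formulation and the brackets, and in section 4 we quantise the coordinates of the membrane. We treat bosonic branes of unit tension in flat space-time, and $p\ge 2$ unless stated otherwise.

## 2. The brane duality equation and its solutions

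Let $x^a(\xi)$ be a timelike world volume of dimension $p+1$ in $D$ dimensions, with induced metric $\gamma_{\alpha\beta}$. The connection and extrinsic curvature one forms are defined by
$$
d(\partial_\alpha x^a)=\Gamma_\alpha^\beta\,\partial_\beta x^a+K^a_\alpha,\qquad K^a_\alpha=K^a_{\alpha\beta}d\xi^\beta ,
$$
where $K^a_{\alpha\beta}$ is normal to the brane. From the dual coordinate $y_{a_1\dots a_p}$ we form
$$
Y_a={1\over (p-1)!}\,y_{ab_2\dots b_p}\,dx^{b_2}\wedge\dots\wedge dx^{b_p}. \tag{2.1}
$$
After rescaling $y$, the duality equation is
$$
dY_a=*dx_a . \tag{2.2}
$$
For $p=2$ this is the equation of [5]. For general $p$ it is equation (1.9) of [7] with the Cartan forms replaced by ordinary derivatives. Applying $d$ gives the usual equation of motion $\gamma^{\alpha\beta}K^a_{\alpha\beta}=0$.

We first suppose that the brane moves in a subspace of dimension $p+2$. The components of (2.2) along this subspace contain only the components of $y$ along it, so we may set $D=p+2$. Then $y$ is the space-time dual of a bivector $u$. Let $\nu$ be the unit normal, $E_\alpha=\partial_\alpha x$ and $K^a_\alpha=K_\alpha\nu^a$. We expand
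$$
du=w^\alpha\,\nu\wedge E_\alpha+\tfrac12 w^{\alpha\beta}E_\alpha\wedge E_\beta , \tag{2.3}
$$
where $w^\alpha=w^\alpha{}_\gamma d\xi^\gamma$ and $w^{\alpha\beta}$ are one forms. For a suitable sign of $u$, the pull back of $\partial_\gamma y$ is $w^\beta{}_\gamma\,\iota_\beta{\rm vol}$, where $\iota_\beta$ is contraction with $\partial/\partial\xi^\beta$. Contracting (2.2) with $E^a_\alpha$ therefore gives
$$
w^\beta{}_\gamma\, d\xi^\gamma\wedge\iota_\alpha\iota_\beta{\rm vol}=\iota_\alpha{\rm vol},
\quad\text{that is}\quad
w^\beta{}_\alpha-\delta^\beta_\alpha w^\gamma{}_\gamma=\delta^\beta_\alpha . \tag{2.4}
$$
The only solution is $w^\alpha=-d\xi^\alpha/p$. The first term of (2.3) is thus $-\nu\wedge dx/p$. As $d\nu=-K^\alpha E_\alpha$, its exterior derivative is purely tangential.

The $\nu\wedge E_\beta$ part of $d^2u=0$ now reads $w^{\alpha\beta}\wedge K_\alpha=0$. On an open set where $\det K_{\alpha\beta}\neq0$ the $K_\gamma$ are a basis of one forms, and we can write $w^{\alpha\beta}=w^{\alpha\beta\gamma}K_\gamma$. The coefficient is antisymmetric in $\alpha\beta$ and symmetric in $\alpha\gamma$, so it vanishes. What remains of $d^2u=0$ is $K^\alpha\wedge d\xi^\beta=K^\beta\wedge d\xi^\alpha$. Applying $\iota_\beta$ we find
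$$
(1-p)K^\alpha=K^\beta{}_\beta\,d\xi^\alpha . \tag{2.5}
$$
For the string this is just the equation of motion. For $p\ge2$ the right hand side vanishes and so $K=0$, a contradiction. Hence:

*If a $p$ brane moves in a subspace of dimension $p+2$, equation (2.2) has no solution near any point at which $\det K_{\alpha\beta}\ne0$.*

An example is the pulsating sphere with $\dot r^2=1-r^{2p}$, which for $p=2$ is the membrane of [14]. Its principal curvatures are $k,\dots,k,-pk$ with $k\neq0$. It has no dual coordinates near any point, even in eleven dimensions. Equation (2.2) is therefore strictly stronger than the usual equation of motion.

To solve (2.2) with more transverse directions we need an algebraic fact, which holds both on the world volume and on a spatial slice. A set of $(p-1)$ forms $A_a$ is of the form (2.1) if and only if
$$
\partial_\alpha x^aA_a=\iota_\alpha t\quad\text{for some $p$ form } t. \tag{2.6}
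$$
For necessity we take $t$ to be the pull back of $y$. For sufficiency we define $y$ on tangent vectors $X$ and normal vectors $\nu,\nu'$ by
$$
y(X_1,\dots,X_p)=t(X_1,\dots,X_p),\quad
y(\nu,X_2,\dots,X_p)=\nu^aA_a(X_2,\dots,X_p),\quad y(\nu,\nu',\dots)=0. \tag{2.7}
$$
Given a potential $A_a$ for $*dx_a$, we must therefore achieve (2.6) by a shift $A_a\to A_a+d\lambda_a$.

Consider a $p$ dimensional spatial slice with coordinates $\sigma^i$ and extrinsic curvature $K^a_i=K^a_{ij}d\sigma^j$. We call it *regular* at a point if every set of $(p-1)$ forms $F_i$ at that point can be written as
$$
F_i=\iota_it+K^a_i\wedge\mu_a , \tag{2.8}
$$
with $t$ a $p$ form and $\mu_a$ a normal valued $(p-2)$ form. A linear function of $F$ has the form $S^i{}_jd\sigma^j\wedge F_i$. It annihilates the first term of (2.8) when $S$ is traceless, and the second when all the matrices $K^aS$ are symmetric. Thus regularity fails exactly when there is a non-zero $S$ with both properties. Such conditions also govern deformations of a submanifold that fix its Gauss map, which were studied in [15].

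We now count the irregular $K^a_{ij}$ for $r\ge 3$ normal directions, working over the complex numbers. If $K^aS$ is symmetric then so is $K^af(S)$ for any polynomial $f$. As $S$ is not a multiple of the identity, we may replace it either by a projector of rank $0<k<p$ or by a matrix of rank $k>0$ with $S^2=0$. In both cases these matrices form a family of dimension $2k(p-k)$.

In both cases each $K^a$ obeys $k(p-k)$ linear conditions. For a projector, $K^a$ must be block diagonal. If $S^2=0$, it must pair the image of $S$ trivially with the kernel, which gives $\frac12k(k+1)+k(p-2k)$ conditions. The symmetry of $K^aS$ on a complement of the kernel gives $\frac12k(k-1)$ more. The irregular set therefore has codimension at least
$$
\min_k\,(r-2)k(p-k)=(r-2)(p-1), \tag{2.9}
$$
and the same bound holds for its real points.

A slice at fixed $x^0$ has $r=D-p-1$ spatial normals, so regularity at a point is generic for $D\ge p+4$. If the number (2.9) exceeds $p$, Thom's jet transversality theorem [16] shows that an open dense set of closed immersed slices is regular everywhere. This is so in eleven dimensions, where the number is $6$ for the two brane and $12$ for the five brane.

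Now take an analytic motion with $\xi^0=x^0$, and a point at which the slice is regular. The normal space of the world volume is isomorphic to the spatial normal space of the slice, and the two versions of $K^a_{ij}$ correspond. Hence we may use (2.8) nearby. Let $J_a$ be any closed analytic $p$ forms and write $J_a=dA_a$ locally. We put
$$
\lambda_a=\gamma^{\alpha\beta}\partial_\beta x_a\,v_\alpha+\mu_a,
$$
where $\mu_a$ is normal and neither of the $(p-2)$ forms $v_\alpha,\mu_a$ contains $d\xi^0$. Differentiating $\partial_\alpha x^a\lambda_a=v_\alpha$ shows that condition (2.6) for $A_a+d\lambda_a$ is
$$
\partial_\alpha x^aA_a+dv_\alpha-\Gamma^\beta_\alpha\wedge v_\beta=\iota_\alpha t+K^a_\alpha\wedge\mu_a . \tag{2.10}
$$

We write $t=t'+d\xi^0\wedge t''$ and consider first the terms without $d\xi^0$. For $\alpha=i$ they have the form (2.8), and we solve them for $t'$ and $\mu_a$ with an analytic right inverse. For $\alpha=0$ they give $t''$. These expressions are linear in $A$, $v$ and the spatial derivatives of $v$. The terms containing $d\xi^0$ then express $\partial_0v_\alpha$ linearly in the same quantities. This is a first order system of Cauchy–Kovalevskaya form, so it has a local solution. Equation (2.7) then gives a $y$ with $dY_a=J_a$. Taking $J_a=*dx_a$ we have shown:

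*Every analytic solution of the brane equation of motion has dual coordinates obeying (2.2) near each point at which its spatial slice is regular. This condition is generic for $D\ge p+4$.*

For the membrane one can drop analyticity on a contractible region where the $K^a_{\alpha\beta}$ span the five traceless symmetric tensors. Equation (2.10) reduces to $\partial_{(\alpha}x^aA_{|a|\beta)}+\nabla_{(\alpha}v_{\beta)}=K^a_{\alpha\beta}\mu_a$. The trace is solved for $v$ by the Poincaré lemma, and the rest is solved algebraically for $\mu$.

## 3. Hamiltonian formulation of the branes in generalised coordinates

Let $\Sigma$ be a closed, connected, oriented $p$ manifold. The map $\kappa\mu=K^a_i\wedge\mu_a$ takes values in the space of $F_i$ with $d\sigma^i\wedge F_i=0$, and regularity says that it is onto this space. Let ${\cal C}$ be the set of spacelike immersions of $\Sigma$ for which $\kappa\kappa^T$ is everywhere invertible, the transpose being taken with the induced and Minkowski metrics. This set is open and invariant under Poincaré transformations and reparameterisations. It contains every regular slice at fixed $x^0$, since $\kappa\kappa^T$ is then positive.

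For $x\in{\cal C}$ and any $(p-1)$ forms $A_a$ we set
$$
t={1\over p}\,dx^a\wedge A_a,\qquad \mu=\kappa^T(\kappa\kappa^T)^{-1}(\partial_ix^aA_a-\iota_it). \tag{3.1}
$$
As $\partial_ix^ad\mu_a=-K^a_i\wedge\mu_a$, the forms $A_a+d\mu_a$ obey (2.6). Equation (2.7) then defines
$$
y=R_xA,\qquad\text{with}\qquad dY_a=dA_a . \tag{3.2}
$$
Here $R_x$ is a Lorentz covariant first order differential operator whose coefficients are local in $x$.

We wish to identify $dY_a$ with the momentum density $P_a$, regarding $p$ forms on $\Sigma$ as densities. A globally smooth $y$ would give zero total momentum. We therefore remove a point $\sigma_0$, just as one cuts the closed string, and call the remainder $U$. We allow all $y$ that are smooth on $U$ and for which $dY_a$ extends smoothly to $\Sigma$. Our action is
$$
S=\int d\xi^0\int_\Sigma\left(\dot x^aP_a-\rho\, C-\rho^iC_i\right),\qquad P_a\equiv dY_a , \tag{3.3}
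$$
where $\rho,\rho^i$ are Lagrange multipliers and
$$
C=\tfrac12\Big(P^2+{1\over p!}Z^2\Big),\qquad C_i=P_a\partial_ix^a,\qquad Z^{a_1\dots a_p}=dx^{a_1}\wedge\dots\wedge dx^{a_p}. \tag{3.4}
$$
With $P_a$ an independent field this is the usual phase space action. To prove that the two are equivalent we must show that every $P_a$, and every variation of $(x,P)$, can be produced from $y$.

Let $g$ be the Green function of the Laplacian of a fixed metric on $\Sigma$, and let $G(\sigma,\sigma')=\hat *d\,[g(\sigma,\sigma')-g(\sigma,\sigma_0)]$, where $\hat*$ is the Hodge dual of that metric. Then $(GP)_a=\int G(\cdot,\sigma')P_a(\sigma')$ obeys $d(GP)_a=P_a$ on $U$. Thus any momentum is produced by
$$
y=R_x\,GP . \tag{3.5}
$$
Given any allowed $(x,y)$ and a variation $(x_\epsilon,P_\epsilon)$ of its image, put
$$
y_\epsilon=y+R_{x_\epsilon}\big[G(P_\epsilon-P)+Y(x,y)-Y(x_\epsilon,y)\big].
$$
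Then $y_0=y$, and $dY(x_\epsilon,y_\epsilon)=P_\epsilon$ by (3.2). Hence:

*On ${\cal C}$ the stationary points of (3.3) are exactly those $(x,y)$ for which $(x,dY)$ is a usual brane motion. The shifts of $y$ that preserve $dY_a$ are gauge symmetries, the quotient by them is the usual phase space, and (3.5) is a complete gauge choice.*

For a suitable orientation, $*dx_a$ restricts to the canonical momentum on a slice. By section 2, a regular analytic solution of (3.3) is therefore locally gauge equivalent to a solution of (2.2).

The brackets now follow from $\{x^a(\sigma),P_b(\sigma')\}=\delta^a_b\delta(\sigma,\sigma')$. For a test density $f^{a_1\dots a_p}$ of compact support in $U$, equation (3.5) gives
$$
y(f)\equiv\int f\cdot y=\int_\Sigma V_f^aP_a,\qquad V_f=G^TR_x^Tf . \tag{3.6}
$$
The function $V^a_f$ is smooth on $\Sigma$ and depends smoothly on $x$. Writing $\delta_V$ for the derivative along $\delta x=V$, we find
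$$
\{x^a,x^b\}=0,\qquad \{x^a(\sigma),y(f)\}=V^a_f(\sigma),\qquad
\{y(f),y(f')\}=\int T^a_{f,f'}\,dY_a , \tag{3.7}
$$
where
$$
T_{f,f'}=\delta_{V_{f'}}V_f-\delta_{V_f}V_{f'} . \tag{3.8}
$$
These brackets close on $x$ and $y$. They obey the Jacobi identity, being canonical brackets of functions on phase space. For $p=1$ we can take $R_x=1$ and $G=\theta(\sigma-\sigma')$. Then $T=0$ and we recover the string of [3].

For the membrane let $h_{ij}$ be the metric of the slice, and put
$$
e^i_a=h^{ij}\partial_jx_a,\qquad Q_a{}^d=\delta_a^d-\tfrac12e^j_a\partial_jx^d .
$$
Let $N^{ij}_a$ be the basis dual to the three normal vectors $K^a_{ij}$ within their span, so that $N^{ij}_aK^a_{kl}=\delta^{(i}_k\delta^{j)}_l$. Equations (3.1) and (2.7) become
$$
\mu_d=N^{jk}_d\partial_jx^cA_{ck},\qquad y_{ab}=(Q_a{}^de^i_b-Q_b{}^de^i_a)(A_{di}+\partial_i\mu_d).
$$
Writing $G(\sigma,\sigma')=G_id\sigma^i$, with all the other factors at $\sigma$, we obtain
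$$
\{x^c(\sigma'),y_{ab}(\sigma)\}=(Q_a{}^de^i_b-Q_b{}^de^i_a)\Big[\delta^c_d\,G_i+\partial_i\big(N^{jk}_d\,\partial_jx^c\,G_k\big)\Big]. \tag{3.9}
$$

We turn to the five brane. Its phase space action contains $x^a$, $P_a$ and a chiral two form $B$, and its constraints depend on $B$ only through $H=dB$ [17]. We take $H$ to be exact. It commutes with $x$ and $P$, and for one choice of chirality its bracket is
$$
\Big\{\int\beta\wedge H,\int\beta'\wedge H\Big\}=\int d\beta\wedge\beta' . \tag{3.10}
$$
Following [6,8,11], we express these fields through the two form coordinate $z_{ab}$ and the five form coordinate $y$:
$$
B=\tfrac16z_{ab}\,dx^a\wedge dx^b,\qquad W_a=z_{ab}dx^b,\qquad P_a=\tfrac15\,d\,(Y_a+H\wedge W_a). \tag{3.11}
$$

The coefficients are those required by the level one transformation $\delta z=\iota_x\Lambda$, $\delta y=\Lambda\wedge z$, with $\Lambda$ a constant three form. To see this, put $\Lambda_a=\frac12\Lambda_{abc}dx^b\wedge dx^c$. With pull backs understood,
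$$
\delta H=\Lambda,\qquad \delta\, dW_a=-2\Lambda_a,\qquad \delta\, dY_a=3\Lambda_a\wedge H+\Lambda\wedge dW_a .
$$
Thus $\delta P_a=H\wedge\Lambda_a$, so the momentum rotates into the two brane charge density, as it does in $l_1$. The existence theorem of section 2 holds for any closed $J_a$. It therefore also solves the world volume version of (3.11), in which $P_a$ is replaced by the conserved momentum current.

Let $d^{-1}$ send a three form to the coexact potential of its exact part, using the fixed metric. Then (3.11) is inverted by
$$
B=d^{-1}H,\qquad z_{ab}=3e^i_ae^j_bB_{ij},\qquad y=R_x(5\,GP-H\wedge W). \tag{3.12}
$$
Variations lift as before, once the tangential components of $z$ have been adjusted to give the required $B$. Substituting (3.11) in the five brane action thus gives an equivalent action on ${\cal C}$.

For a three form $\omega$ we have $\int\omega\wedge B=-\int d^{-1}\omega\wedge H$, so (3.10) gives $\{\int\omega\wedge B,\int\omega'\wedge B\}=\int\omega\wedge d^{-1}\omega'$. We denote the resulting kernel $\{B_{ij}(\sigma),B_{kl}(\sigma')\}$ by $\Delta_{ij,kl}$. It is the Gauss linking form. Then
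$$
\{x^c,z_{ab}\}=0,\qquad\{x^c,y(f)\}=5V^c_f,\qquad
\{z_{ab}(\sigma),z_{cd}(\sigma')\}=9\,(e^i_ae^j_b)(\sigma)\,(e^k_ce^l_d)(\sigma')\,\Delta_{ij,kl}. \tag{3.13}
$$
By (3.12), every smeared coordinate has the form $\Phi=\int V^aP_a+q$, with $V$ depending on $x$, and $q$ on $x$ and $B$. The remaining brackets are therefore
$$
\{\Phi,\Phi'\}=\int(\delta_{V'}V-\delta_VV')^aP_a+\delta_{V'}q-\delta_Vq'+\{q,q'\}, \tag{3.14}
$$
where the last term is computed with $\Delta$. Since $H$ is built from $x^a$ and $z_{ab}$ alone, (3.10) shows that these two coordinates of the five brane form a commuting set in no gauge.

## 4. Quantisation of the membrane coordinates

We now take $p=2$ and $D=11$. On smooth functionals $\Psi[x]$ on ${\cal C}$ we let $\hat x$ act by multiplication and define
$$
\hat y(f)\Psi=-i\,\delta_{V_f}\Psi . \tag{4.1}
$$
This is a derivative along a smooth vector field, so it needs no regularisation. The second derivatives of $\Psi$ cancel in a commutator, leaving
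$$
[\hat x^a(\sigma),\hat y(f)]=iV^a_f(\sigma),\qquad
[\hat y(f),\hat y(f')]=i\int T^a_{f,f'}\,\hat P_a , \tag{4.2}
$$
where $\hat P_a=-i\delta/\delta x^a$. This equals $d\hat Y_a$ when all factors of $x$ are placed on the left. Thus (3.7) is represented exactly.

Although (3.9) depends on the gauge chosen for $y$, one consequence of it does not. For a function $\phi$ of compact support in $U$ we have $\int\phi P_a=-\int d\phi\wedge y_{ab}dx^b$. In every gauge, therefore,
$$
-\int d\phi\wedge\{x^c(\sigma'),y_{ab}\}\,dx^b=\delta^c_a\,\phi(\sigma'). \tag{4.3}
$$
When $\phi$ tends to the characteristic function of a region, this says that the bracket of $x^c(\sigma')$ with $\oint y_{ab}dx^b$ is $\delta^c_a$ if the loop encloses $\sigma'$, and zero if it does not. This replaces the step function of the string. If $\{x,y\}$ were independent of the fields on an open set, the left hand side of (4.3) would change under a rescaling of $x$ while the right hand side would not. This proves the conjecture of [3]:

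*The commutator of $x^a$ with $y_{ab}$ is non-zero, and no choice of gauge for $y$ makes it field independent.*

One might still hope to make the $y_{ab}$ commute with each other, and so obtain wavefunctions of $y$ as for the string. By a *local covariant gauge* we mean any solution of $dY_a=P_a$ of the form $y=\tilde R_xGP$, where $\tilde R_x$ is a Lorentz covariant linear differential operator of some order $m$. Its coefficients may depend smoothly on $\sigma$ and on finitely many derivatives of $x$. Equation (3.5) is an example, and (3.6)–(3.8) and (4.2) hold for all such gauges.

Fix $x\in{\cal C}$ and suppose that $T_{f,f'}=0$ there for all $f,f'$. Let ${\cal N}$ be the space of $f$ for which $V_f=0$ at this $x$, that is, for which $y(f)=0$ for every $P$. We first show that ${\cal N}$ is Lorentz invariant.

Any $\zeta^a$ of compact support in $U$ equals $V_{f'}$ for some $f'$, because $\int\zeta^aP_a=-\int d\zeta^a\wedge Y_a$. For $f\in{\cal N}$, equation (3.8) then gives $\delta_\zeta V_f=0$. As $V_f$ depends only on $x$ near the support of $f$, this holds for every $\zeta$, and in particular for $\zeta=Lx$ with $L$ a Lorentz generator. Covariance says that
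$$
V_{Lf}+\delta_{Lx}V_f=LV_f , \tag{4.4}
$$
and so $Lf\in{\cal N}$. The two form representation of SO(1,10) is irreducible over the complex numbers. By Burnside's theorem its generators generate all $55\times55$ matrices, so ${\cal N}$ is preserved by every constant matrix.

Next we find some elements of ${\cal N}$. The $55\binom{k+2}{2}$ derivatives of $y$ of order at most $k$ are linear in the $22\binom{k+m+2}{2}$ derivatives of $GP$ of order at most $k+m$. For large $k$ the first number is the greater. On an open set where this linear map has constant rank there is thus a relation $\ell^{ab}y_{ab}=0$, valid for all $P$, in which the $\ell^{ab}$ are differential operators that do not all vanish. Hence $f^{ab}=(\ell^{ab})^T\phi$ lies in ${\cal N}$ for every $\phi$ supported in that set. Acting with constant matrices, we find that every component of $y$ obeys one and the same non-trivial scalar equation
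$$
\ell\,y_{cd}=0\qquad\text{for all }P. \tag{4.5}
$$

Let $\ell$ have order $n$, and choose a point at which its principal symbol is non-zero. The Taylor polynomials of degree $k$ of solutions of (4.5) at this point span a space of dimension at most $55\big[\binom{k+2}2-\binom{k-n+2}2\big]$, which grows only linearly in $k$. They determine the Taylor polynomial of degree $k-1$ of $P_a=dY_a$. But this polynomial is arbitrary and has $11\binom{k+1}{2}$ coefficients, which is a contradiction for large $k$. Hence:

*In every local covariant gauge, and at every $x\in{\cal C}$, some $T_{f,f'}$ is non-zero. The operators $\hat y_{ab}$ therefore do not commute among themselves.*

For the string, the two representations of [3] are on an equal footing and are exchanged by duality. For the membrane the $x$ representation exists, but in these gauges there is none in which all the $y_{ab}$ are diagonal. The over counting of coordinates suspected in [3] also takes a precise form: the $55$ functions $y_{ab}$ carry exactly the $11$ components of the momentum density, and the rest is gauge.

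We have quantised the algebra of the membrane coordinates, but not the constraint $C$, which keeps the usual ordering problems of the membrane. Our five brane results are classical. It remains to decide whether (2.2) is generically solvable for $D=p+3$, and whether the higher level coordinates of $l_1$ modify it so as to admit the motions excluded in section 2.

## References

[1] P. West, *$E_{11}$, SL(32) and central charges*, hep-th/0307098.

[2] M. Duff, Nucl. Phys. B335 (1990) 610; A. Tseytlin, Phys. Lett. B242 (1990) 163.

[3] P. West, *Generalised space-time and duality*, arXiv:1006.0893.

[4] C. Blair, *Non-commutativity and non-associativity of the doubled string in non-geometric backgrounds*, arXiv:1405.2283; L. Freidel, R. Leigh and D. Minic, *Intrinsic non-commutativity of closed string theory*, arXiv:1706.03305.

[5] M. Duff and J. Lu, *Duality rotations in membrane theory*, Nucl. Phys. B347 (1990) 394.

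[6] P. West, *Brane dynamics, central charges and $E_{11}$*, hep-th/0412336; *$E_{11}$, brane dynamics and duality symmetries*, arXiv:1801.00669.

[7] P. West, *A sketch of brane dynamics in seven and eight dimension using E theory*, arXiv:1807.04176.

[8] Y. Sakatani and S. Uehara, *Exceptional M-brane sigma models and $\eta$-symbols*, arXiv:1712.10316.

[9] M. Duff, J. Lu, R. Percacci, C. Pope, H. Samtleben and E. Sezgin, *Membrane duality revisited*, arXiv:1509.02915.

[10] G. Bonelli and M. Zabzine, hep-th/0507051; M. Hatsuda and K. Kamimura, arXiv:1208.1232 and arXiv:1305.2258; A. Arvanitakis, arXiv:2103.08608.

[11] D. Osten, *Currents, charges and algebras in exceptional generalised geometry*, arXiv:2103.03267.

[12] J. O'Connor and D. Osten, *Duality-covariant particles and exotic branes*, arXiv:2606.26504.

[13] J. Nash, *The imbedding problem for Riemannian manifolds*, Ann. Math. 63 (1956) 20.

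[14] P. Collins and R. Tucker, Nucl. Phys. B112 (1976) 150.

[15] Y. Muto, Proc. Amer. Math. Soc. 76 (1979) 140.

[16] M. Golubitsky and V. Guillemin, *Stable Mappings and Their Singularities*, Springer, 1973.

[17] E. Bergshoeff, D. Sorokin and P. Townsend, *The M5-brane Hamiltonian*, hep-th/9805065; P. Townsend, arXiv:1911.01161.
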